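# A SHORT PROOF OF THE EXPONENTIAL ORACLE INEQUALITY FOR PROBABILITY DENSITIES AND CHARACTERISTIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Efromovich (2008) established an exponential-type oracle inequality for the Efromovich–Pinsker estimator of an arbitrary square-integrable density. The proof relies on decoupling and on the Giné–Latała–Zinn inequality for $U$-statistics, and through the latter on Talagrand's inequality. Are these tools needed? This article shows that they are not. The required tail bound follows from a Gaussian integral and two applications of Jensen's inequality. The resulting oracle inequality has explicit numerical constants and a single exponential term, and it implies the original one for every admissible value of the two universal constants appearing there.

## 1. Introduction.

The Efromovich–Pinsker (EP) estimator splits the frequency axis into blocks and, on each block, multiplies the empirical characteristic function by a data-driven weight. The main result of Efromovich [5], Theorem 4.1 there, compares its risk with that of an oracle which knows the energy of the characteristic function on the block. The comparison is nonasymptotic, allows any block length and threshold, and does not require the density to be bounded. On blocks with little energy its remainder is exponentially small. It is the source of the sharp adaptive upper bounds of [5], including those for Sobolev classes of index at most $1/2$. Oracle inequalities for other sharp adaptive density estimators were obtained by Dalelane [3] and Rigollet [9].

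This article gives a short, self-contained proof of that theorem at full strength. On a block, the empirical characteristic function is an average of independent unit vectors in a Hilbert space, and the difficulty lies in the upper tail of its squared norm. We bound this tail directly, without quoting any concentration inequality.

Section 2 reviews the known argument and the origin of the ideas used here. Section 3 defines the estimators, and Section 4 states the results, which are discussed in Section 5. Proofs are in Section 6, with a lemma on sums of random vectors deferred to the Appendix.

## 2. Review of relevant results.

The constants in the theorem of [5] come from two general inequalities. We recall them only to identify those constants. Let $X,Y,X_l,Y_l$ be i.i.d. The decoupling theorem of de la Peña and Montgomery-Smith [4] provides a universal $c_1$ such that, for every kernel $H$, $n\ge2$ and $z>0$,

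$$
\Pr\Big\{\Big|\sum_{l\ne j\le n}H(X_l,X_j)\Big|\ge z\Big\}\le c_1\Pr\Big\{c_1\Big|\sum_{l\ne j\le n}H(X_l,Y_j)\Big|\ge z\Big\}. \tag{2.1}
$$

The inequality of Giné, Latała and Zinn [6], in the form used in [5], provides a universal $c_2$ such that, for bounded symmetric $H$ with $EH(x,Y)\equiv0$,

$$
\begin{aligned}
&\Pr\Big\{\Big|\sum_{l,j\le n}H(X_l,Y_j)\Big|>z\Big\}\\
&\quad\le c_2\exp\Big\{-\frac1{c_2}\min\Big(\frac{z^2}{n^2EH^2},\frac z{n\|H\|_*},\frac{z^{2/3}}{[n\sup_xEH^2(x,Y)]^{1/3}},\frac{z^{1/2}}{\|H\|_\infty^{1/2}}\Big)\Big\}.
\end{aligned}\tag{2.2}
$$

Here $\|H\|_*$ is the $L_2$ operator norm of the kernel. The proof of (2.2) rests on Talagrand's inequality [10].

In [5] the block statistic is expanded by Hoeffding's decomposition and decoupled by (2.1). The four norms in (2.2) are then evaluated, and the diagonal and linear terms are treated by Bernstein's inequality. The variant of (2.2) due to Houdré and Reynaud-Bouret [7] would remove the decoupling step, but it also depends on Talagrand's inequality.

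Our argument comes from a different line of work. Linearizing a squared norm by a Gaussian integral is classical; see Hsu, Kakade and Zhang [8]. The closest precedent is the PAC-Bayesian argument of Catoni and Giulini [2], who shift a Gaussian measure and use concavity of the logarithm to average a log-Laplace transform; see also Zhivotovskiy [11]. Both of our applications of Jensen's inequality are taken from that method. What is added here is a quadratic weight in the Gaussian integral, which produces the Hilbert–Schmidt norm, and a first-moment bound for the nonquadratic remainder. The use of the function $e^y-1-y$ goes back to Bennett [1]. The passage from moment and tail bounds to the risk is a streamlined version of the one in [5].

## 3. EP estimators and their oracles.

Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d. with density $f\in L_2(-\infty,\infty)$. Put

$$
h(u):=Ee^{iuX_1},\qquad \hat h(u):=n^{-1}\sum_{l=1}^ne^{iuX_l}.
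$$

The estimator treats each of its blocks separately, so we fix one of them and omit its index. Thus $B\subset[0,\infty)$ is an interval of length $L>0$, the number $t>0$ is its threshold, and $\|w\|_B^2:=\int_B|w(u)|^2du$. The normalized true and empirical energies are

$$
a:=nL^{-1}\|h\|_B^2,\qquad W:=nL^{-1}\|\hat h\|_B^2 .
$$

On $B$, the EP estimator is $\tilde h:=\tilde\mu\hat h$ and the oracle is $\tilde h^*:=\mu\hat h$, where

$$
\tilde\mu:=(1-W^{-1})I(W\ge1+t),\qquad \mu:=\frac a{1+a}. \tag{3.1}
$$

Density estimators are obtained by Fourier inversion. By Plancherel's identity, the block contributes $\pi^{-1}E\|\tilde h-h\|_B^2$ to the mean integrated squared error of the EP density estimator. In [5], $\|\tilde h-h\|_B^2$ is written as $\|\tilde\theta-\theta\|_k^2$.

## 4. Exponential-type oracle inequalities.

As in [5], set

$$
d:=2\pi\int f^2(x)\,dx,\qquad d^*:=\inf_{z>0}\Big(z+Lz^{-1}\int_{\{f\ge z\}}f^2(x)\,dx\Big).
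$$

Also put $\delta:=d/L$ and

$$
J(s):=\min\Big(\frac{Ls^2}{8d},\ \frac{Ls}{9\pi d^*},\ \frac{(ns)^{1/2}}5\Big). \tag{4.1}
$$

THEOREM 4.1. *In the setting of Section 3,*

$$
E\|\tilde h^*-h\|_B^2=n^{-1}L\mu\,[1-\mu L^{-1}\|h\|_B^2]. \tag{4.2}
$$

*For every $\nu>0$ and $b\in(0,t/3)$,*

$$
E\|\tilde h-h\|_B^2\le(1+\nu)E\|\tilde h^*-h\|_B^2+(1+\nu^{-1})n^{-1}LM, \tag{4.3}
$$

*where*

$$
\begin{aligned}
M:={}&\mu\big[12\delta^{1/2}+\delta/b+\mu(1+t)I(a<2t)\big]\\
&+(\delta+3b\delta^{1/2})^{1/2}\big[3e^{-J(t-3b)}\big]^{1/2}I(a<b).
\end{aligned}\tag{4.4}
$$

One choice of $b$ gives the theorem of [5]. To state it, let $q:=1-(L+1)^{-1/2}$, $\gamma:=1-\min(1/2,t^{1/4})$ and

$$
\begin{aligned}
\lambda_1:=\frac{\gamma^2q^2}{dc_1^2c_2}\min\Big(&\frac1{1+4n^{-1}t(2d^{-1/2}+3n^{-1}d^{-1}t)},\ \frac{c_1d}{t[8d^*+3(n^{-1}Lt)^{1/2}]},\\
&\frac{d[nc_1^4t^{-4}L^{-5/2}]^{1/3}}{[(2d)^{1/2}+20n^{-1}t]^{1/3}},\ \frac{c_1^{3/2}dn^{1/2}}{2t^{3/2}L}\Big).
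\end{aligned}\tag{4.5}
$$

COROLLARY 4.1. *Let $c_1,c_2\ge2$; this holds for any universal constants satisfying* (2.1) *and* (2.2). *Then for every $\nu>0$,*

$$
E\|\tilde h-h\|_B^2\le E\|\tilde h^*-h\|_B^2+n^{-1}L[\mu D'+D''], \tag{4.6}
$$

*where*

$$
\begin{aligned}
D':={}&\nu(1-\mu L^{-1}\|h\|_B^2)\\
&+(1+\nu^{-1})\Big[L^{-1/2}\big(15d^{1/2}+3d(1+L^{-1/2})(1+t^{-1})\big)\\
&\hspace{6em}+\min(\mu(1+t),2t)\,I(\|h\|_B^2<2Ltn^{-1})\Big],\\
D'':={}&(1+\nu^{-1})[L^{-1}(d+3d^{1/2}t)]^{1/2}\,G\,I(\|h\|_B^2<L^{1/2}tn^{-1}),\\
G:={}&[c_1c_2\exp\{-t^2L\lambda_1\}]^{1/2}.
\end{aligned}
$$

REMARK 4.1. Theorem 4.1 of [5] asserts (4.2) and (4.6) for $n>3$ and $\nu\in(0,1)$, with two further positive terms, $2c_1\exp\{-t^2L\lambda_2\}$ and $\exp\{-t^2L\lambda_3\}$, added to $G^2$. It therefore follows in full from (4.2) and Corollary 4.1, whatever the values of $\lambda_2$ and $\lambda_3$.

## 5. Discussion.

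5.1. *Why a quadratic weight?* For small $s$, a deviation bound for a norm that uses only the trace and the largest eigenvalue of the covariance leads to an exponent of order $Ls^2/d^*$. If $f$ is essentially unbounded, then $d^*\to\infty$ as $L\to\infty$, and this falls short of the required $Ls^2/d$. The weight used in the Appendix replaces the largest eigenvalue by the sum of the squared eigenvalues, and that sum is at most $d/(2L)$.

5.2. *The form of $\lambda_1$.* Formula (4.5) is the one printed in the theorem of [5]. The intermediate bounds (A.10) and (A.11) of that article are somewhat weaker. They contain $\gamma^4$ in place of $\gamma^2$, and $L((1-q)t/n)^{1/2}$ in place of $(Lt/n)^{1/2}$. Corollary 4.1 confirms the theorem as printed.

5.3. *Minimax consequences.* The summed oracle inequalities and the adaptive upper bounds of [5] are deduced there from (4.2) and (4.6), and those deductions apply unchanged. The matching minimax lower bounds are separate results and are not considered here.

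## 6. Proofs.

We use the following lemma, which is proved in the Appendix.

LEMMA 6.1. *Let $Z,Z_1,\dots,Z_n$, $n\ge2$, be i.i.d. vectors in the unit ball of a real separable Hilbert space. Put $m:=EZ$, $a:=n\|m\|^2$ and $W:=n^{-1}\|\sum_lZ_l\|^2$. Suppose that $v,\sigma>0$ satisfy*

$$
E\langle Z_1,Z_2\rangle^2\le v,\qquad \sup_{\|w\|=1}E\langle w,Z\rangle^2\le\sigma .
$$

(a) *If $\|Z\|=1$ almost surely, then $E(W-1-a)^2\le2v+4av^{1/2}$.*

(b) *For every $s>0$,*

$$
\Pr\{W>1+3a+s\}\le3e^{-\rho},\qquad \rho:=\min\Big(\frac{s^2}{16v},\ \frac s{9\sigma},\ \frac{(ns)^{1/2}}5\Big).
$$

PROOF OF THEOREM 4.1. Regard the complex square-integrable functions on $B$ as a real Hilbert space with $\langle w_1,w_2\rangle:=L^{-1}\operatorname{Re}\int_B\overline{w_1}w_2\,du$. The functions $Z_l(u):=e^{iuX_l}$ are unit vectors with mean $h$, and the quantities $a$ and $W$ of the lemma are those of Section 3.

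For a unit vector $w$, let $F_w(x):=L^{-1}\operatorname{Re}\int_B\overline{w(u)}e^{iux}du$. Then $|F_w|\le1$. Since $B$ and $-B$ share at most one point, Plancherel's identity gives $\int F_w^2\,dx=\pi/L$. Hence for every $z>0$,

$$
E\langle w,Z\rangle^2=\int F_w^2f\,dx\le\frac{\pi z}L+z^{-1}\int_{\{f\ge z\}}f^2dx,
$$

and we may take $\sigma=\pi d^*/L$. Next, $\langle Z_1,Z_2\rangle=F_1(X_2-X_1)$, and the density of $X_2-X_1$ is at most $\int f^2dx=d/(2\pi)$ by the Cauchy–Schwarz inequality. So we may take $v=\delta/2$. With $\Delta:=W-1-a$, the lemma yields

$$
E\Delta^2\le\delta+3a\delta^{1/2},\qquad \Pr\{W>1+3a+s\}\le3e^{-J(s)}. \tag{6.1}
$$

Adding variance and squared bias, we find that the oracle's risk is

$$
n^{-1}\mu^2(L-\|h\|_B^2)+(1-\mu)^2n^{-1}La .
$$

This is (4.2), because $\mu^2+(1-\mu)^2a=\mu$. Further, $\|\tilde h-\tilde h^*\|_B^2=n^{-1}LA$ with $A:=(\tilde\mu-\mu)^2W$. In view of $(x+y)^2\le(1+\nu)x^2+(1+\nu^{-1})y^2$, it remains to show that $EA\le M$. By (3.1),

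$$
A=\frac{\Delta^2}{W(1+a)^2}I(W\ge1+t)+\mu^2W\,I(W<1+t). \tag{6.2}
$$

Suppose first that $a\ge2t$. If $W<1+t$, then $a\le2|\Delta|$ and $W\le1+a$. Thus $A\le4\Delta^2/(1+a)$ on both events in (6.2), and

$$
EA\le\mu(4\delta/a+12\delta^{1/2})\le\mu(\delta/b+12\delta^{1/2}).
$$

Now let $a<2t$. The second term of (6.2) is at most $\mu^2(1+t)$. If $a\ge b$, the first term has expectation at most

$$
E\Delta^2/(1+a)\le\mu(\delta/b+3\delta^{1/2}).
$$

If $a<b$, then $W\ge1+t$ implies both $0<\Delta<W$ and $W>1+3a+(t-3b)$. By the Cauchy–Schwarz inequality and (6.1), the first term then has expectation at most

$$
E\{\Delta I(W\ge1+t)\}\le(\delta+3b\delta^{1/2})^{1/2}\big[3e^{-J(t-3b)}\big]^{1/2}.
$$

In every case $EA\le M$. $\square$

PROOF OF COROLLARY 4.1. Take $b:=t/[3(L+1)^{1/2}]$. Then $t-3b=qt$ and

$$
\delta/b\le3dL^{-1/2}(1+L^{-1/2})t^{-1},\qquad \delta+3b\delta^{1/2}\le L^{-1}(d+d^{1/2}t).
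$$

The condition $a<2t$ means that $\|h\|_B^2<2Ltn^{-1}$, and it implies $\mu(1+t)\le2t$. The condition $a<b$ implies $\|h\|_B^2<L^{1/2}tn^{-1}$. Keeping only the first, second and fourth entries of the minimum in (4.5), and using $c_1,c_2\ge2$, we get

$$
t^2L\lambda_1\le q^2\min\Big(\frac{Lt^2}{8d},\ \frac{Lt}{32d^*},\ \frac{(nt)^{1/2}}{4\sqrt2}\Big)\le J(qt).
$$

Hence $3e^{-J(qt)}\le G^2$, and (4.6) follows term by term from (4.2)–(4.4).

Two examples show that the constants in (2.1) and (2.2) cannot be smaller than 2. In (2.1) take $n=z=2$, uniform random signs and $H(x,y)=xy$. The left side is 1, while the decoupled sum vanishes with probability $1/2$. So $c_1\ge2$.

In (2.2) take $X$ uniform on $\{-1,1\}^r$, $H(x,y)=r^{-1/2}x\cdot y$ and $z=ns$. The minimum equals $\min(s^2,sr^{1/2},n^{1/3}s^{2/3},(ns)^{1/2}r^{-1/4})$. Let $n\to\infty$ and then $r\to\infty$. The central limit theorem gives $\Pr\{|N|>s\}\le c_2e^{-s^2/c_2}$ for a standard normal $N$ and every $s>0$. Letting $s\to\infty$ shows that $c_2\ge2$. $\square$

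## APPENDIX

PROOF OF LEMMA 6.1. Let $\Sigma$ be the second-moment operator of $Z$, so that $\langle w,\Sigma w\rangle=E\langle w,Z\rangle^2$. Its eigenvalues $\sigma_j$ satisfy

$$
0\le\sigma_j\le\sigma,\qquad \sum_j\sigma_j^2=E\langle Z,\Sigma Z\rangle=E\langle Z_1,Z_2\rangle^2\le v .
$$

(a) Here $U:=W-1=n^{-1}\sum_{l\ne j}\langle Z_l,Z_j\rangle$ has mean $(n-1)\|m\|^2$. Sort the terms of $U^2$ according to whether the two pairs share two, one or no indices. The three groups have $2n(n-1)$, $4n(n-1)(n-2)$ and $n(n-1)(n-2)(n-3)$ terms, so

$$
EU^2\le2v+4n\langle m,\Sigma m\rangle+n(n-2)\|m\|^4 .
$$

The last term equals $2aEU-a^2$, and $n\langle m,\Sigma m\rangle\le av^{1/2}$. This proves (a).

(b) We may assume that the space is finite-dimensional. Indeed, orthogonal projection preserves the hypotheses and does not increase $a$, and along finite-rank projections increasing to the identity the corresponding statistics increase to $W$. We may also assume that $\rho\ge1$, since otherwise the bound exceeds 1. Set

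$$
\tau:=3\rho/s,\qquad \beta:=\tau/n,\qquad p:=1/\beta .
$$

The three entries in the definition of $\rho$ give, in order,

$$
\tau^2v\le9\rho/16,\qquad \tau\sigma\le1/3,\qquad p\ge8\rho . \tag{A.1}
$$

Introduce

$$
T:=\sum_{l=1}^n(Z_l-m),\qquad \Lambda(w):=\ln Ee^{\langle w,Z-m\rangle},\qquad Q(w):=n\langle w,m\rangle+\tfrac34n\langle w,\Sigma w\rangle .
$$

Let $g$ be a centered Gaussian vector with covariance $\beta$ times the identity, independent of everything else. The symbols $E_g$ and $E_Z$ denote integration over $g$ alone and over $Z$ alone.

*Step 1: a Gaussian integral.* In an eigenbasis of $\Sigma$ we have $Q(g)=\sum_j(n\beta^{1/2}m_jN_j+u_jN_j^2/2)$, where the $N_j$ are independent standard normal variables and $u_j:=3\tau\sigma_j/2\le1/2$. The function $[-\ln(1-u)-u]/u^2$ increases on $(0,1)$ and is less than $7/9$ at $u=1/2$. Therefore

$$
\begin{aligned}
\ln Ee^{Q(g)-EQ(g)}&=\sum_j\Big[\frac{n^2\beta m_j^2}{2(1-u_j)}+\frac{-\ln(1-u_j)-u_j}2\Big]\\
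&\le\tau a+\tfrac78\tau^2v\le\tau a+\rho/2 .
\end{aligned}\tag{A.2}
$$

*Step 2: Jensen's inequality, twice.* For every fixed $w$ we have $E_gQ(w+g)=Q(w)+EQ(g)$. By concavity of the logarithm and $\|Z\|\le1$,

$$
E_g\Lambda(w+g)\le\ln Ee^{\langle w,Z\rangle+\beta\|Z\|^2/2}-\langle w,m\rangle\le\Lambda(w)+\beta/2 .
$$

Also, $Ee^{\langle w,T\rangle-n\Lambda(w)}=1$ by independence. Use this identity, shift the Gaussian density by $\beta T$, and move $E_g$ into the exponent by Jensen's inequality:

$$
\begin{aligned}
Ee^{Q(g)}&=E\,E_g\exp\{\langle g,T\rangle+(Q-n\Lambda)(g)\}\\
&=E\big[e^{\beta\|T\|^2/2}E_g\exp\{(Q-n\Lambda)(\beta T+g)\}\big]\\
&\ge E\exp\{\beta\|T\|^2/2+Q(\beta T)+EQ(g)-n\Lambda(\beta T)-\tau/2\}.
\end{aligned}
$$

Since $\beta\|T\|^2/2+n\beta\langle T,m\rangle=\tau(W-a)/2$, comparison with (A.2) gives

$$
E\exp\big\{\tfrac\tau2(W-1-3a)-n\big[\Lambda(\beta T)-\tfrac34\beta^2\langle T,\Sigma T\rangle\big]\big\}\le e^{\rho/2}. \tag{A.3}
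$$

*Step 3: the remainder.* Let $\phi(y):=e^y-1-y\ge0$. The inequality $\ln x\le x-1$ gives $\Lambda(w)\le E\phi(\langle w,Z\rangle)$. Because $\phi(y)/y^2$ is increasing, $\phi(y)\le\frac34y^2$ for $y\le1$. If $\beta y>1$, then $y>p\ge8$, and so

$$
\phi(\beta y)\le e^{1+\beta(y-p)}\le e^{1+y-p}\le2e^{1-p}\phi(y).
$$

Thus $\phi(\beta y)\le\frac34\beta^2y^2+2e^{1-p}\phi(y)$ for all real $y$, which yields

$$
n\big[\Lambda(\beta T)-\tfrac34\beta^2\langle T,\Sigma T\rangle\big]\le R:=2ne^{1-p}E_Z\phi(\langle T,Z\rangle). \tag{A.4}
$$

For a fixed $z$ in the unit ball, $n\Lambda(z)\le\frac34n\langle z,\Sigma z\rangle\le\frac34p\tau\sigma\le p/4$. As $T$ is centered,

$$
E\phi(\langle T,z\rangle)=e^{n\Lambda(z)}-1\le\tfrac34n\langle z,\Sigma z\rangle e^{p/4}.
$$

Integrate this over the law of $Z$. By (A.1), $n^2v=p^2\tau^2v\le9p^3/128$. Moreover, $p^3e^{-5p/8}\le(24/(5e))^3<6$. Hence

$$
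ER\le\tfrac{3e}2n^2v\,e^{-3p/4}\le\tfrac13p^3e^{-3p/4}\le2e^{-p/8}\le2e^{-\rho}. \tag{A.5}
$$

Finally, on the event $\mathcal E:=\{W>1+3a+s\}$ we have $\tau(W-1-3a)/2>3\rho/2$. So (A.3) and (A.4) give $E\{I(\mathcal E)e^{-R}\}\le e^{-\rho}$. Since $R\ge0$ and $1\le e^{-R}+R$, we conclude from (A.5) that

$$
\Pr(\mathcal E)\le E\{I(\mathcal E)e^{-R}\}+ER\le3e^{-\rho}.\qquad\square
$$

## REFERENCES

[1] Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

[2] Catoni, O. and Giulini, I. (2018). Dimension-free PAC-Bayesian bounds for the estimation of the mean of a random vector. arXiv:1802.04308.

[3] Dalelane, C. (2005). Exact oracle inequality for a sharp adaptive kernel density estimator. arXiv:math/0504382.

[4] de la Peña, V. H. and Montgomery-Smith, S. J. (1995). Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. *Ann. Probab.* **23** 806–816.

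[5] Efromovich, S. (2008). Adaptive estimation of and oracle inequalities for probability densities and characteristic functions. *Ann. Statist.* **36** 1127–1155.

[6] Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In *High Dimensional Probability II* 13–38. Birkhäuser, Boston.

[7] Houdré, C. and Reynaud-Bouret, P. (2003). Exponential inequalities, with constants, for $U$-statistics of order two. In *Stochastic Inequalities and Applications* 55–69. Birkhäuser, Basel.

[8] Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* **17**, no. 52.

[9] Rigollet, P. (2006). Adaptive density estimation using the blockwise Stein method. *Bernoulli* **12** 351–370.

[10] Talagrand, M. (1996). New concentration inequalities in product spaces. *Invent. Math.* **126** 505–563.

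[11] Zhivotovskiy, N. (2021). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. arXiv:2108.08198.
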